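\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{Quantum tunneling in the Smoluchowski limit far from equilibrium:
the exact exponent for an arbitrary noise spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the exponent of the escape rate of an overdamped quantum
particle from a cubic well. The environment is Ohmic and has arbitrary
occupation numbers, so it need not have a temperature and its noise may
have any memory. We obtain three results: (i) the real-time problem
reduces to a variational formula built on the energy of the
Calogero--Moser derivative nonlinear Schr\"odinger equation; (ii) in the
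tunneling regime the exponent is exactly linear in the total noise power
reaching the particle, however that power is distributed in frequency;
(iii) this law holds if and only if the spectrum satisfies one
inequality, which replaces the notion of a crossover temperature. The
Larkin--Ovchinnikov and Arrhenius exponents form the thermal special
case. The reduction (i) is semiclassical; (ii) and (iii) are proved from it.
\end{abstract}

\section{Introduction: Tunneling away from equilibrium}

A particle held behind a barrier and coupled to an environment leaves its
well by activation or by tunneling \cite{HTB}. Close to the bias at which
the well disappears, a generic potential takes the cubic form
\begin{equation}\label{V}
V(x)=\frac{k}{2}x^2-\frac{k}{3x_b}x^3 ,
\end{equation}
with its barrier at $x_b$. The current-biased Josephson junction is the
standard example. For a strong friction force $-\gamma\dot x$ we write the
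escape rate as $\Gamma\asymp\exp(-\gamma x_b^2B/\hbar)$, where $\asymp$
ignores the prefactor.

In thermal equilibrium $B$ is known. Caldeira and Leggett \cite{CL} found
$B=\pi/2$ at zero temperature, and Larkin and Ovchinnikov \cite{LO} found
\begin{equation}\label{LO}
B=\frac{\pi}{2}\left[1-\frac13\left(\frac{T}{T_0}\right)^2\right],
\qquad T\le T_0=\frac{\hbar k}{2\pi k_B\gamma},
\end{equation}
with the Arrhenius law taking over above $T_0$. These results come from
paths that are periodic in imaginary time, so they require a temperature.
The quantum Smoluchowski equation \cite{APG,MA} also assumes a thermal
bath, and it is confined to $T\gg T_0$.

Less is known for other environments. Martinis and Grabert \cite{MG}
explained the $T^2$ enhancement of tunneling \cite{GWH} as an average over
slow fluctuations of the bias. Duckheim and Ankerhold \cite{DA} treated
sluggish and $1/f$ baths, and Ivlev and Mel'nikov \cite{IM} an alternating
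bias. The quasiclassical Langevin equation \cite{Schmid,Eckern} accepts
any noise spectrum, but it omits the quantum term generated by the
anharmonicity. Real-time instantons keep that term and have recently been
developed for driven oscillators with Markovian (Lindblad) damping
\cite{Lee,Thompson,Mylnikov}.

Bolivar \cite{Bolivar} posed the problem for an overdamped particle with
memoryless friction and colored, non-thermal noise. By quantizing a
Smoluchowski equation and expanding the potential to second order, he
obtained a rate that is enhanced by memory and, at zero temperature, is
independent of friction. The latter conclusion conflicts with \cite{CL}.

Here we treat this problem with an oscillator bath, the full potential
(\ref{V}), and an arbitrary noise spectrum. If $n(\omega)$ is the
occupation number of the bath modes and $t_r=\gamma/k$, we find
\begin{equation}\label{main}
\Gamma\asymp\exp\left[-\frac{\pi\gamma x_b^2}{2\hbar}
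\left(1-\frac{16\pi t_r^2}{\hbar}P\right)\right],
\qquad P=\int_0^\infty\frac{d\omega}{2\pi}\,\hbar\omega\,n(\omega),
\end{equation}
exactly when a number $\Theta$, determined by $n$, is at most one. The
noise need be neither weak nor slow. Its linear form agrees with the
static average of \cite{MG}. To our knowledge, its exact validity for fast
and non-thermal noise, the criterion, and the variational formula behind
both are new.

Sections 2 and 3 derive the variational formula (\ref{B}) from the path
integral by steepest descent. Like the bounce method, that derivation is
not a mathematical proof. The two Propositions and the Theorem are
rigorous statements about (\ref{B}). The plan is the following:

\medskip
I. Introduction: Tunneling away from equilibrium

II. The quantum Langevin equation at strong friction

III. Our non-Markovian escape functional

IV. Concavity of our escape functional

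V. Quantum tunneling

VI. Summary and discussions

Appendix: Derivation of the slope formula [Eq.~(\ref{slope})]

\section{The quantum Langevin equation at strong friction}

A particle of mass $M$ coupled to an Ohmic oscillator bath obeys the
operator equation
\[
M\ddot X+\gamma\dot X+V'(X)=\Psi(t).
\]
We take $\Psi$ stationary and Gaussian, with zero mean and symmetrized
spectrum $\hbar\gamma|\omega|[1+2n(|\omega|)]$, where $n\ge0$ is any
function. If the bath is a transmission line, $P$ in (\ref{main}) is the
power arriving along it. Several baths with frictions $\gamma_j$ give the
weighted mean of their Planck functions. An additional classical Gaussian
force with spectrum $S(\omega)$ adds $S/2\hbar\gamma\omega$ to $n$.

From now on we measure time in units of $t_r$, position $q$ in units of
$x_b$, and temperature in units of $\hbar/k_Bt_r$, so that $T_0=1/2\pi$.
The semiclassical parameter is $\epsilon=\hbar/\gamma x_b^2\ll1$. The
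noise spectrum becomes $\epsilon N(\omega)$, where
\begin{equation}\label{N}
N(\omega)=|\omega|\,[1+2n(|\omega|)].
\end{equation}
The noise in excess of the vacuum has correlation function
$\epsilon C(t)$, with
\begin{equation}\label{C}
C(t)=\frac2\pi\int_0^\infty\omega\,n(\omega)\cos\omega t\,d\omega,
\qquad \sigma^2=C(0)=\frac{4t_r^2P}{\hbar}.
\end{equation}
Our only assumption on $n$ is $\sigma^2<\infty$.

In the Smoluchowski limit $Mk/\gamma^2\ll1$ we drop the inertia. It
survives only as the cutoff of a logarithmic shift of the bias, of order
$\epsilon\ln(\gamma^2/Mk)$, which belongs to the prefactor.

Let $q_\pm=q\pm y/2$ be the forward and backward paths, and put $\rho=iy$.
After the bath is eliminated, a pair of paths has weight
$e^{-\mathcal A/\epsilon}$ \cite{FV,Schmid}, where
\begin{equation}\label{A}
\mathcal A=\int\rho\,(\dot q+q-q^2)\,dt+\frac1{12}\int\rho^3dt
-\frac12(\rho,N\rho),
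\end{equation}
and $(h,Nh)=\int N(\omega)|\hat h(\omega)|^2d\omega/2\pi$. Nothing has been
expanded here, since for the cubic potential
$V(q_+)-V(q_-)=y(q-q^2)-y^3/12$ in our units.

The path $q$ enters (\ref{A}) through one combination only. The model is
therefore equivalent to the c-number Langevin equation
\begin{equation}\label{Lang}
\dot q=q^2-q+\xi(t),
\end{equation}
in which $\xi$ has a quasi-probability law with generating functional
\begin{equation}\label{gen}
\left\langle e^{\int\rho\,\xi\,dt/\epsilon}\right\rangle
=\exp\frac1\epsilon\left[\frac12(\rho,N\rho)-\frac1{12}\int\rho^3dt\right].
\end{equation}
The cubic term is the one absent from the quasiclassical Langevin
equation.

\section{Our non-Markovian escape functional}

We use a device from the theory of one-dimensional disordered systems
\cite{FL,Halperin}. The substitution $q=\frac12-\dot\varphi/\varphi$ turns
(\ref{Lang}) into
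\[
-\ddot\varphi-\xi(t)\varphi=\lambda\varphi,\qquad\lambda=-\tfrac14 .
\]
At each zero of $\varphi$ the particle escapes to $+\infty$ and is fed
back from $-\infty$. The escape rate is thus the density of zeros, that
is, the integrated density of states: $\Gamma=\mathcal N(-\frac14)$.
Changing $\lambda$ amounts to adding a static force.

By the Feynman--Kac formula and (\ref{gen}),
\begin{equation}\label{Z}
Z(\tau)=\int e^{-\tau\lambda}d\mathcal N(\lambda)
=\frac1{\sqrt{4\pi\tau}}\;\mathbb E\exp\frac1\epsilon
\left[\frac12(\rho,N\rho)-\frac1{12}\int\rho^3dt\right].
\end{equation}
Here $\mathbb E$ averages over Brownian bridges on the $t$ axis with
generator $\partial_t^2$ and duration $\tau$, and $\rho\ge0$ is $\epsilon$
times the occupation density of the bridge. Put $\tau=m/\epsilon$, so that
$\int\rho\,dt=m$. As $\epsilon\to0$, a profile $\rho=\psi^2$ has
probability $\exp(-\int\psi'^2dt/\epsilon)$ to exponential accuracy
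\cite{DV}. Laplace's method then gives $Z\asymp e^{-E(m)/\epsilon}$, with
\begin{align}
\cE[\rho]&=\int\Big(\psi'^2+\frac{\rho^3}{12}\Big)dt-\frac12(\rho,N\rho),
\label{calE}\\
E(m)&=\inf\Big\{\cE[\rho]:\ \rho=\psi^2,\ \psi\in H^1(\mathbb R),\
\int\rho\,dt=m\Big\}.\label{E}
\end{align}

Only $m<2\pi$ is admissible. For $n=0$ and $\lambda<0$, the well and the
barrier lie a distance $2\sqrt{|\lambda|}$ apart, so the exponent of
\cite{CL} is $2\pi|\lambda|$. This makes $Z$ diverge for $m>2\pi$. Excess
noise multiplies the integrand of (\ref{Z}) by a factor of at least one,
so the divergence persists for every $n$. The number $2\pi$ will reappear
independently in Sections 4 and 5.1.

Inverting the Laplace transform at $\lambda=-\frac14$ by steepest descent,
we obtain
\begin{equation}\label{B}
\Gamma\asymp e^{-B/\epsilon},\qquad
B=\sup_{0<m<2\pi}\left[\frac m4+E(m)\right].
\end{equation}
The rate grows with the bias, so $\Gamma\le e^{-\tau/4}Z(\tau)$ and the
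exponent is never smaller than $B$. It equals $B$ when the supremum is an
interior saddle point. When the supremum lies at $m=2\pi$, it is the
action of the escape path given in Section 5.1. If it should fall on a
corner of $E$, then (\ref{B}) gives only a lower bound on the exponent.
This last case does not affect the law (\ref{main}) or its criterion.

\section{Concavity of our escape functional}

Let $\sH\rho(t)=\pi^{-1}\,\mathrm{pv}\!\int\rho(s)(t-s)^{-1}ds$ be the
Hilbert transform. For $n=0$, the functional (\ref{calE}) is twice the
energy of the gauge-transformed Calogero--Moser derivative nonlinear
Schr\"odinger equation. That energy is a perfect square \cite{GL}, because
$\partial_t\sH$ has symbol $|\omega|$ and
$\int\rho(\sH\rho)^2dt=\frac13\int\rho^3dt$. Hence, for any $n$,
\begin{equation}\label{square}
\cE=\cS-\frac12\iint C(t-s)\rho(t)\rho(s)\,dt\,ds,\qquad
\cS=\int\Big(\psi'+\frac12\psi\,\sH\rho\Big)^2dt .
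\end{equation}
The square vanishes on the Lorentzians
\begin{equation}\label{R}
R_\ell(t)=\frac{2\ell}{t^2+\ell^2},\qquad
\sH R_\ell=-\frac{R_\ell'}{R_\ell},\qquad\int R_\ell\,dt=2\pi .
\end{equation}
Since $|C|\le\sigma^2$, and since $\cS\to0$ when any profile is dilated at
fixed $m$, we have
\begin{equation}\label{crude}
-\tfrac12\sigma^2m^2\le E(m)\le0 .
\end{equation}

The next result allows us to evaluate (\ref{B}) without finding the
minimizers of (\ref{E}). Its proof uses M\"obius images as trial
functions, an idea familiar from eigenvalue inequalities \cite{Hersch}.

\begin{proposition}\label{P1}
$E$ is concave on $(0,2\pi)$.
\end{proposition}

\begin{proof}
Fix an admissible $\rho$ with $\int\rho\,dt=m<2\pi$, and let
$\theta(t)=\int_{-\infty}^t\rho\,ds$. For complex $a$ with $|a|<1$ define
\[
e^{i\theta_a}=\frac{e^{i\theta}-a}{1-\bar ae^{i\theta}},\qquad
\rho_a=\theta_a'=\rho\,\frac{1-|a|^2}{|e^{i\theta}-a|^2}.
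\]
The last factor is the Poisson kernel. It is smooth, positive and harmonic
in $a$. Thus $\rho_a$ is admissible, $\rho_0=\rho$, and
\[
\partial_a\partial_{\bar a}\rho_a=0,\qquad
\partial_{\bar a}\rho_a=\frac{h}{1-|a|^2},\qquad h=\rho_ae^{i\theta_a}.
\]
The function $I(a)=\cE[\rho_a]$ is smooth, and its Laplacian involves only
the second variation of $\cE$:
\[
(1-|a|^2)^2\,\partial_a\partial_{\bar a}I
=\frac12\int\rho_a\left|\Big(\frac h{\rho_a}\Big)'\right|^2dt
+\frac12\int\rho_a|h|^2dt-(h,Nh).
\]
Zeros of $\rho$ cause no difficulty, since $h/\rho_a=e^{i\theta_a}$. Each
of the first two integrals equals $\int\rho_a^3dt$. Moreover
\[
\int\rho_a^3\,dt=\int\bar h\,(-ih')\,dt
=\int\omega\,|\hat h|^2\frac{d\omega}{2\pi}.
\]
Therefore
\begin{equation}\label{super}
(1-|a|^2)^2\,\partial_a\partial_{\bar a}I
=-\int[N(\omega)-\omega]\,|\hat h(\omega)|^2\frac{d\omega}{2\pi}\le0,
\end{equation}
so $I$ is superharmonic.

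The integral $\int\rho_a\,dt$ is $2\pi$ times the harmonic measure, seen
from $a$, of the arc $0<\theta<m$. It is therefore the real part of a
conformal map $z(a)$ from the disk onto the strip
$0<\operatorname{Re}z<2\pi$. As a function of $z$, $I$ is superharmonic
and satisfies $I\ge E(\operatorname{Re}z)\ge-2\pi^2\sigma^2$.

Take $0<m_1<m<m_2<2\pi$, and let $L$ be the affine function with
$L(m_j)=E(m_j)$. For $\eta>0$ the function
\[
I-L(\operatorname{Re}z)+\eta\operatorname{Re}(4\pi^2-z^2)
\]
is superharmonic on $m_1\le\operatorname{Re}z\le m_2$. It is nonnegative
on both edges and tends to $+\infty$ as $|\operatorname{Im}z|\to\infty$.
By the minimum principle it is nonnegative throughout. Setting $a=0$ and
letting $\eta\to0$ gives $\cE[\rho]\ge L(m)$. Hence $E(m)\ge L(m)$.
\end{proof}

The inequality $N(\omega)\ge\omega$ used in (\ref{super}) says that the
unsymmetrized noise spectrum is nonnegative. Concavity is also what
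(\ref{Z}) demands if $d\mathcal N$ is a positive measure, so the
Proposition provides a check on Section 3.

\subsection{Thermal bath}

For $N=\omega\coth(\omega/2T)$ the function $E$ can be found explicitly.
We use the operator
\[
\mathsf T\rho(t)=T\,\mathrm{pv}\!\int\coth[\pi T(t-s)]\,\rho(s)\,ds,
\]
known from the intermediate nonlinear Schr\"odinger equation
\cite{Pelinovsky}. The symbol of $\partial_t\mathsf T$ is $N$, and the
addition theorem for $\coth$ gives
$\int\rho(\mathsf T\rho)^2dt=\frac13\int\rho^3dt+\frac13T^2m^3$. Thus
\[
\cE=\int\Big(\psi'+\frac12\psi\,\mathsf T\rho\Big)^2dt-\frac{T^2m^3}{12}.
\]
For $m<2\pi$ the function $f(t)=mT\tanh(mTt/2)$ is analytic in the strip
$|\operatorname{Im}t|\le1/2T$. Consequently $\mathsf T$ maps
$\rho=\operatorname{Im}f(t+i/2T)$ to $\operatorname{Re}f(t+i/2T)$.
Explicitly,
\[
\rho=\frac{mT\sin(m/2)}{\cosh mTt+\cos(m/2)},\qquad
\mathsf T\rho=-\frac{\rho'}{\rho},\qquad\int\rho\,dt=m .
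\]
The square vanishes on this profile, and so
\begin{equation}\label{Eth}
E(m)=-\frac{T^2m^3}{12}.
\end{equation}

For $T>T_0$ the supremum in (\ref{B}) lies at $m=1/T$ and equals $1/6T$,
which is the Arrhenius exponent. For $T\le T_0$ it lies at $m=2\pi$ and
gives (\ref{LO}). The real-time formula therefore reproduces both
equilibrium regimes and the crossover temperature.

\section{Quantum tunneling}

We return to an arbitrary spectrum and introduce
\begin{equation}\label{U}
U(t)=2\pi[\sigma^2-C(t)]=4\int_0^\infty\omega\,n(\omega)(1-\cos\omega t)\,
d\omega\ge0 .
\end{equation}
Let $\cG$ be the set of absolutely continuous functions
$g:[0,\infty)\to[0,1]$ with $g(0)=1$, $g\not\equiv1$ and $g'/t\in L^2$.
Put
\begin{equation}\label{mu}
\cQ[g]=\int_0^\infty\frac{g'^2+Ug^2}{t^2}\,dt,\qquad
\cD[g]=\int_0^\infty\frac{1-g^2}{t^2}\,dt,\qquad
\mu_*=\inf_{g\in\cG}\frac{\cQ[g]}{\cD[g]} .
\end{equation}
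We define the crossover parameter
\begin{equation}\label{Theta}
\Theta=8\pi\sigma^2+4\mu_*\in[0,\infty].
\end{equation}
It gives the slope of $E$ at the endpoint, as we prove in the Appendix.

\begin{proposition}\label{P2}
For every $n\ge0$ with $\sigma^2<\infty$,
\begin{equation}\label{slope}
\lim_{m\uparrow2\pi}\frac{E(m)+2\pi^2\sigma^2}{2\pi-m}=\frac\Theta4 .
\end{equation}
\end{proposition}

Comparison with (\ref{Eth}), where $\sigma^2=\pi T^2/3$, shows that
$\Theta=(T/T_0)^2$ in equilibrium. We can now state the main result.

\begin{theorem}
Let $n\ge0$ satisfy $\sigma^2<\infty$, let $B$ be given by (\ref{B}), and
put
\[
B_q=\frac\pi2-2\pi^2\sigma^2,\qquad
J=2\pi\int_0^\infty\omega^2n(\omega)\,d\omega .
\]
\begin{enumerate}
\item[(a)] $B_q\le B\le\pi/2$, and $B=B_q$ if and only if $\Theta\le1$.
\item[(b)] $8\pi\sigma^2\le\Theta\le8\pi\sigma^2+4J^{2/3}$, and
$\Theta=\infty$ if $J=\infty$.
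\item[(c)] If $n$ increases pointwise, $\Theta$ cannot decrease and $B$
cannot increase. In particular, $B=B_q$ whenever $n$ lies below the Planck
function of temperature $T_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The two bounds follow from (\ref{crude}), the lower one on letting
$m\to2\pi$. Denote the quotient in (\ref{slope}) by $r(m)$. Then
\[
\frac m4+E(m)-B_q=(2\pi-m)\left[r(m)-\frac14\right].
\]
If $\Theta>1$, this is positive near $m=2\pi$, so $B>B_q$. If
$\Theta\le1$, Proposition \ref{P2} gives $E(m)\to-2\pi^2\sigma^2$. Then
$-r(m)$ is the slope of the chord of $E$ from $m$ to $2\pi$. By
Proposition \ref{P1}, $r$ is nondecreasing, so $r\le\Theta/4\le1/4$
everywhere and $B=B_q$.

(b) The lower bound is $\mu_*\ge0$. From (\ref{U}) we have
$\int_0^\infty Ut^{-2}dt=J$. The choice $g=(1+\kappa t)e^{-\kappa t}$ gives
$\cQ\le\kappa^3/2+J$ and $\cD=3\kappa/2$. Minimizing over $\kappa$ yields
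$\mu_*\le J^{2/3}$. If $J=\infty$, the divergence occurs at $t=0$, where
$g=1$, so $\cQ[g]=\infty$ for every $g\in\cG$.

(c) The quantities $\sigma^2$, $U$ and $(\rho,N\rho)$ all increase with
$n$, and $\Theta=1$ for the Planck function at $T_0$.
\end{proof}

With units restored, $B=B_q$ is the law (\ref{main}).

\subsection{The escape path}

The criterion has a dynamical meaning. To see it, take a nonzero $n$ of
bounded support with $\mu=\frac14-2\pi\sigma^2\ge0$. The stationary points
of (\ref{A}) satisfy
\begin{equation}\label{EL}
\dot q_\pm+q_\pm-q_\pm^2=N\rho\mp i\dot\rho,\qquad
q_\pm=q\mp\tfrac i2\rho .
\end{equation}
For $\rho=2\pi\delta(t)$ the right-hand side is
$2\pi C(t)-2(t\pm i0)^{-2}$. Direct substitution shows that
\begin{equation}\label{path}
q_\pm=\frac1{t\pm i0}+\frac12-\frac{G'(t)}{G(t)}
\end{equation}
solves (\ref{EL}) whenever $G$ is a smooth solution, with $G(0)=1$, of
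\begin{equation}\label{ODE}
G''-\frac2t\,G'=(\mu+U)\,G .
\end{equation}
Eliminating $q$ from (\ref{A}) gives $\mathcal A=m/4+\cE[\rho]$. The action
of this path, taken as the limit $\ell\to0$ of $\rho=R_\ell$, is thus
$B_q$.

The path starts in the well if $G$ decays as $t\to-\infty$. In the notation
of the Appendix, this solution is $G=g_\mu-2a(\mu)g_o$ for $t>0$. Here
$g_\mu$ is positive and decays, $g_o$ is positive and grows, and $a(\mu)$
has the sign of $\mu-\mu_*$, which is the sign of $1-\Theta$. There are
three cases:
\begin{itemize}
\item for $\Theta<1$, $G$ has a zero and the particle escapes;
\item for $\Theta=1$, the particle ends on the barrier top, $q\to1$;
\item for $\Theta>1$, it falls back into the well, $q\to0$.
\end{itemize}
The equations of motion therefore give the same threshold as the Theorem.
For $n=0$ we have $G=(1-t/2)e^{t/2}$ and $q=2/[1-(t-1)^2]$, which is the
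bounce of \cite{CL} continued to real time.

\subsection{Particular environments}

Consider first several baths with weights $w_j=\gamma_j/\gamma$ and reduced
temperatures $\vartheta_j=T_j/T_0$. The Theorem gives
\begin{equation}\label{multi}
B=\frac\pi2\Big(1-\frac13\sum_jw_j\vartheta_j^2\Big)
\end{equation}
if all $\vartheta_j\le1$. By (b), the same formula holds if
\[
\frac23\sum_jw_j\vartheta_j^2
+\frac{[4\pi\zeta(3)]^{2/3}}{\pi^2}
\Big(\sum_jw_j\vartheta_j^3\Big)^{2/3}\le1 .
\]
The second condition admits a weakly coupled bath far hotter than $T_0$.
Tunneling responds to the root mean square of the temperatures, whereas
classical activation responds to their mean $\sum_jw_jT_j$.

Next take the exponentially correlated noise of \cite{Bolivar},
$C=\sigma^2e^{-|t|/t_c}$, added to a bath at zero temperature. Here
\[
\omega\,n(\omega)=\frac{\sigma^2t_c}{1+\omega^2t_c^2},
\]
so $J=\infty$ and $B>B_q$ for every $t_c$. The effect of memory depends on
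what is held fixed. At fixed variance $\sigma^2$, the function $C$ grows
with $t_c$, so $B$ is nonincreasing by (\ref{square}) and memory favors
escape. At fixed intensity $\sigma^2t_c$, the function $n$ falls with
$t_c$, so $B$ is nondecreasing by (c) and memory hinders escape.

Finally, $\Theta\le1$ implies $\pi/4\le B\le\pi/2$. Throughout the
tunneling regime, $-\ln\Gamma$ is therefore of order $\gamma x_b^2/\hbar$.
For an oscillator bath, no choice of occupation numbers in this regime
yields the friction-independent rate of \cite{Bolivar}.

\section{Summary and discussions}

We have reduced overdamped escape from a cubic well, for any Ohmic
Gaussian environment with finite excess noise power, to the variational
formula (\ref{B}). We have evaluated it in closed form on the whole set
$\Theta\le1$, and shown that the closed form fails everywhere else.

This extends the result of Larkin and Ovchinnikov from a one-parameter
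family of baths to arbitrary spectra. It also explains why their formula
has no terms beyond $T^2$. The forward and backward paths (\ref{path})
separate for a single instant, so they sample only the equal-time variance
of the excess noise. In equilibrium that variance is proportional to $T^2$.

The law (\ref{main}) can be tested with a strongly shunted Josephson
junction. Two noise sources that deliver equal power in different
frequency bands should give the same exponent, as long as both satisfy
$\Theta\le1$.

Several questions remain. We have not calculated the prefactor. For
$\Theta>1$ we have the formula (\ref{B}) and bounds, but a closed form only
in equilibrium. The argument also relies on the cubic potential and on
memoryless friction, and the passage from the path integral to (\ref{B})
remains semiclassical.

\section*{Appendix: Derivation of the slope formula [Eq.~(\ref{slope})]}

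Write $\Delta=2\pi-m$ and
\begin{equation}\label{Phi}
\Phi[\rho]=\cS[\rho]+\frac1{4\pi}\iint U(t-s)\rho(t)\rho(s)\,dt\,ds .
\end{equation}
By (\ref{square}),
\[
\cE=\Phi-\tfrac12\sigma^2m^2
=\Phi-2\pi^2\sigma^2+2\pi\sigma^2\Delta-\tfrac12\sigma^2\Delta^2 .
\]
We must therefore show that $\Delta^{-1}\inf\Phi\to\mu_*$ as $\Delta\to0$.
For $g\in\cG$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(1-g(t)^2)^2\le4(1-g(t))^2\le\frac43\,t^3\int_0^t\frac{g'(s)^2}{s^2}\,ds .
\end{equation}
In particular $0<\cD[g]<\infty$.

\medskip\noindent\emph{Step 1: upper bound.}
Take $g\in\cG$ with $\cQ[g]<\infty$ and extend it evenly. Put
$\rho=g^2R_\ell$ and $w=(1-g^2)R_\ell$. The deficit $\Delta=\int w\,dt$ is
continuous in $\ell$, and monotone convergence gives
$\Delta=4\ell\,\cD[g]+o(\ell)$ as $\ell\to0$. By (\ref{R}),
\[
\cS=\int R_\ell\Big(g'-\frac12g\,\sH w\Big)^2dt .
\]
The function $w+i\sH w$ is the boundary value of a Hardy function $f$ on
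the upper half-plane, and $f(i\ell)$ is real because $w$ is even. The
Poisson formula for $f^2$ gives
$\int R_\ell[w^2-(\sH w)^2]dt=2\pi f(i\ell)^2\ge0$. Hence
\[
\int R_\ell(\sH w)^2dt\le\int R_\ell w^2dt
=\ell\int\frac{8|s|^3}{(1+s^2)^3}\,
\frac{(1-g(\ell s)^2)^2}{|\ell s|^3}\,ds=o(\ell),
\]
by (\ref{CS}) and dominated convergence. Since $R_\ell\le2\ell/t^2$, it
follows that $\cS\le4\ell\int_0^\infty g'^2t^{-2}dt+o(\ell)$.

The kernel $C$ is positive definite. Testing it on the measure
$\rho\,dt-2\pi\delta$ gives
\[
\frac1{4\pi}\iint U(t-s)\rho(t)\rho(s)\,dt\,ds
\le\int U\rho\,dt+\frac12\sigma^2\Delta^2 .
\]
Thus $\Phi\le4\ell\,\cQ[g]+o(\ell)$. As $g$ is arbitrary,
$\limsup\Delta^{-1}\inf\Phi\le\mu_*$. For $n=0$ this completes the proof,
since $\Phi\ge0$ and $\mu_*=0$.

\medskip\noindent\emph{Step 2: the minimizer of $\cQ/\cD$.}
In this step and the next, $n$ is nonzero and has bounded support. Then $U$
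is even and analytic, with bounded derivatives. It is positive for
$t\ne0$, satisfies $U''(0)>0$, and tends to $2\pi\sigma^2$ at infinity.
Also $\mu_*<\infty$, by the trial function in part (b) of the Theorem.

For $\mu\ge0$, write (\ref{ODE}) as $(g'/t^2)'=(\mu+U)g/t^2$. It has an
exponentially decaying solution $g_\mu$ on $t>0$, unique up to a factor and
continuous in $\mu$. Integrating from infinity shows that $g_\mu$ can be
taken positive and decreasing on all of $(0,\infty)$.

The Frobenius exponents at $t=0$ are $0$ and $3$, and no logarithm occurs
because $U$ is even. There is thus an even solution
$g_e=1-\mu t^2/2+\cdots$ and an odd solution $g_o=t^3+\cdots$, and $g_o$ is
positive and increasing for $t>0$. We normalize
\[
g_\mu=g_e+a(\mu)\,g_o\in\cG .
\]

Let $F_\mu=\cQ-\mu\cD$. Integration by parts gives
\[
F_\mu[g_\mu]=\lim_{t\to0}
\left(-\frac{g_\mu g_\mu'}{t^2}-\frac\mu t\right)=-3a(\mu).
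\]
For any other $g=g_\mu+u\in\cG$, (\ref{CS}) gives $u=O(t^{3/2})$. The cross
term in $F_\mu[g]$, which is $2[ug_\mu'/t^2]_0^\infty$, therefore vanishes,
and
\[
F_\mu[g]=-3a(\mu)+\int_0^\infty\frac{u'^2+(\mu+U)u^2}{t^2}\,dt .
\]
So $\min_{\cG}F_\mu=-3a(\mu)$. By the definition of $\mu_*$, we have
$a(\mu)>0$ for $\mu>\mu_*$, $a(\mu)<0$ for $\mu<\mu_*$, and
$a(\mu_*)\le0$. Continuity gives $a(\mu_*)=0$. Hence $g_*=g_{\mu_*}$
attains the infimum in (\ref{mu}) and extends to a smooth, even, positive
function.

The odd function $v=g_*'/g_*$ satisfies
\begin{equation}\label{Ric}
v'+v^2-\frac{2v}t=\mu_*+U,\qquad v'(0)=-\mu_* .
\end{equation}
For $t>0$ we have $v\le0$, so $v'\le\sup(\mu_*+U)-v^2$. It follows that
$v^2\le\sup(\mu_*+U)$, for otherwise $v$ would blow up at a finite time.
By (\ref{Ric}), all derivatives of $v$ are bounded as well.

\medskip\noindent\emph{Step 3: lower bound.}
Let $\Delta$ be small. We may assume $\Phi[\rho]\le\mu_*\Delta$, since
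otherwise there is nothing to prove. All constants below depend only on
$U$.

The function $s\mapsto\int U(t-s)\rho(t)dt$ has $\rho$-average $O(\Delta)$
and tends to $2\pi\sigma^2m$ at infinity. It therefore attains its minimum,
and we translate $\rho$ so that this happens at $s=0$. With
$d(t)=\min(|t|,1)$, and because $U\ge c\,d^2$ for some $c>0$, we obtain
\begin{equation}\label{conc}
\int U'\rho\,dt=0,\qquad\int d^2\rho\,dt=O(\Delta),\qquad
\int d\,\rho\,dt=O(\Delta^{1/2}).
\end{equation}

Now use $p^2\ge2pv\psi-v^2\psi^2$ with $p=\psi'+\frac12\psi\sH\rho$.
Integrating by parts and symmetrizing the Hilbert kernel gives
\[
\Phi\ge-\int(v'+v^2)\rho\,dt
+\frac1{2\pi}\iint A(t,s)\rho(t)\rho(s)\,dt\,ds,
\]
where
\[
A(t,s)=\frac{v(t)-v(s)}{t-s}+\frac12U(t-s).
\]
The kernel $A$ is symmetric and has bounded derivatives. By (\ref{Ric}),
$v'+v^2=\mu_*+2A(t,0)$ and $A(0,0)=-\mu_*$. Put
\[
K(t,s)=A(t,s)-A(t,0)-A(0,s)+A(0,0).
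\]
The inequality becomes
\begin{equation}\label{low}
\Phi\ge-\frac{\mu_*m\Delta}{2\pi}-\frac\Delta\pi\int A(t,0)\rho\,dt
+\frac1{2\pi}\iint K(t,s)\rho(t)\rho(s)\,dt\,ds .
\end{equation}

Since $A(t,0)$ is even in $t$, (\ref{conc}) gives
$\int A(t,0)\rho\,dt=-\mu_*m+O(\Delta)$. Since $K$ vanishes on both axes,
Taylor's formula gives
\[
K(t,s)=\frac{\partial_t\partial_sK(0,0)}{U''(0)^2}\,U'(t)U'(s)
+O\big(d(t)^2d(s)+d(t)d(s)^2\big).
\]
By (\ref{conc}), the last term of (\ref{low}) is $O(\Delta^{3/2})$. Thus
\[
\Phi\ge\frac{\mu_*m\Delta}{2\pi}-O(\Delta^{3/2})
=\mu_*\Delta-O(\Delta^{3/2}).
\]

\medskip\noindent\emph{Step 4: general spectra.}
For a general nonzero $n$, set $n$ to zero above a large frequency
$\Lambda$. Denote the resulting quantities by $U_\Lambda$, $\mu_\Lambda$,
and the minimizer by $g_\Lambda$. Since $U_\Lambda\uparrow U$, Step 3 gives
\[
\liminf\Delta^{-1}\inf\Phi\ge\mu_\infty,\qquad
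\mu_\infty=\lim_{\Lambda\to\infty}\mu_\Lambda .
\]
It remains to prove $\mu_*\le\mu_\infty$ when $\mu_\infty$ is finite.

Let $Y_\Lambda=\int_0^\infty g_\Lambda'^2t^{-2}dt$. Inequality (\ref{CS})
and $1-g_\Lambda^2\le1$ give $\cD[g_\Lambda]\le c'Y_\Lambda^{1/3}$ with an
absolute constant $c'$. Also $Y_\Lambda\le\mu_\infty\cD[g_\Lambda]$, so
$Y_\Lambda$ is bounded. Along a subsequence, $g_\Lambda'/t$ converges
weakly in $L^2$ and $g_\Lambda$ converges pointwise to a limit $g$.

By (\ref{CS}) and dominated convergence, $\cD[g_\Lambda]\to\cD[g]$. Weak
lower semicontinuity and Fatou's lemma then give
$\cQ[g]\le\mu_\infty\cD[g]$. This excludes $g\equiv1$, for which
$\cQ=J>0$ and $\cD=0$. Hence $g\in\cG$ and $\mu_*\le\mu_\infty$, which
proves (\ref{slope}). \qed

\end{document}
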